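# Higher syzygies of Keel's relations for all genus zero Hassett spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin gave a quadratic presentation of the Chow ring of $\overline L_{0,S}$, and Dotsenko and Coron showed that this ring is Koszul. For the Chow ring of *every* genus zero Hassett space, we compute all Betti numbers of the minimal resolution of the ground field and show that the Yoneda algebra is generated in degrees 1 and 2. The ring is Koszul exactly when it is quadratic, and we determine when that happens. The same results hold for graphically stable spaces. They fail for a smooth modular compactification of $M_{0,8}$ built from the Fano plane.

## 1. Introduction

Let $S$ be a set with $n$ elements. A *complex* on $S$ is a family of subsets, called faces, that contains $\emptyset$ and is closed under taking subsets.

Suppose that the complex $K$ contains all singletons and that $S$ is not a union of two faces. Then there is a smooth proper variety $X_K$ over $\mathbb C$ of dimension $n-3$ [MSAX, BB]. It parametrizes nodal $S$-marked genus zero curves without automorphisms, such that the markings at any one point form a face and the markings on any rational tail form a nonface. These are all the smooth stable modular compactifications of $M_{0,n}$. They include:

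* Hassett's spaces [H], where $K=\{F:\sum_{i\in F}a_i\le1\}$;
* Manin's $\overline L_{0,S}$, the Hassett spaces with weights $(1,\dots,1,\varepsilon,\dots,\varepsilon)$;
* Fry's graphically stable spaces [F], where $K=\operatorname{Ind}G$ is the complex of independent sets of a graph.

For a connected graded algebra $R$ over a field $\Bbbk$, put
$$E(R)=\operatorname{Ext}_R(\Bbbk,\Bbbk),\qquad P_R(s,t)=\sum_{p,d}\dim E^p(R)_d\,s^pt^d,$$
where $d$ is the internal degree. The groups $E^1$ and $E^2$ record a minimal presentation, and the higher $E^p$ record the higher syzygies. The algebra is *Koszul* if $P_R$ is a series in $st$.

### Previous results

Manin's main theorem [Ma, Theorem 3.1.1] extends Keel's theorem [Ke]: the ring $A^*(\overline L_{0,S})$ is presented by linear and quadratic relations among boundary divisors. See also Kannan–Karp–Li [KKL]. Ceyhan [Ce] described the Chow groups of all genus zero Hassett spaces. The most general result is Newman's presentation of $A^*(X_K)$ for every $K$ [N], recalled in §3.

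Manin asked whether his rings are Koszul [Ma, 3.6.3]. Dotsenko [D] proved this for $\overline M_{0,n}$, and Coron [Co] proved it for all $\overline L_{0,S}$. To my knowledge, the higher syzygies had not been determined for general Hassett spaces or graphically stable spaces.

### New results

Fix any field $\Bbbk$ and let $A_K=A^*(X_K)\otimes\Bbbk$. The first theorem sharpens Newman's presentation by identifying the minimal relations of higher degree.

**Theorem A.** *For every $K$, the ring $A^*(X_K)$ is presented by linear and quadratic relations together with one monomial of degree $|N|-1$ for each minimal nonface $N$ with $|N|\ge4$. For $d\ge3$, $\dim E^2(A_K)_d$ is the number of minimal nonfaces of size $d+1$. Thus $A_K$ is quadratic if and only if all minimal nonfaces have size at most 3.*

The main theorem needs some notation. A complex $L$ containing all singletons is *shifted* if, for some total order on $S$, replacing an element of a face by a larger element outside that face always gives a face. Hassett complexes are shifted: list the weights in decreasing order. Call a complex *graph-shifted* if it equals $L\cap\operatorname{Ind}G$, with $L$ shifted and $G$ any simple graph on $S$.

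A *split* is an unordered partition $I|J$ of $S$ into two nonempty parts. It is *$K$-stable* if $I,J\notin K$. It *divides* $F$ if both parts meet $F$. Two splits *cross* if all four intersections of their parts are nonempty.

A *$K$-type* $(\pi,\mathcal T)$ consists of a set partition $\pi$ of $S$ and a set $\mathcal T$ of pairwise noncrossing $K$-stable splits that divide no block of $\pi$. It determines a tree with edge set $\mathcal T$ and one leg for each block. Counting both edges and legs in valences, put
$$w(\pi,\mathcal T)=\prod_{v}\mu_{\operatorname{val}(v)}(q),\qquad \mu_r(q)=\frac{\prod_{i=0}^{r-1}(q+1-i)}{q^3-q}.$$
For a nonface $C$, let $\nu(C)$ be the least size of a nonface contained in $C$. Define
$$\omega_K(C)=\begin{cases}1&C\in K,\\ 0&C\notin K,\ \nu(C)=2,\\ 1-(-s)^{3-\nu(C)}&C\notin K,\ \nu(C)\ge3.\end{cases}$$

**Theorem B.** *Let $K$ be graph-shifted. For example, $X_K$ may be any Hassett space or graphically stable space.*

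1. *The algebra $E(A_K)$ is generated by $E^1$ and $E^2$. That is, $A_K$ is a $\mathcal K_2$ algebra in the sense of [CS].*
2. *The series $P_{A_K}$ is rational. With $q=-1/(st)$,*
$$\frac1{P_{A_K}(s,t)}=q^{3-n}\sum_{K\text{-types}}w(\pi,\mathcal T)\prod_{C\in\pi}\omega_K(C).$$
3. *The following are equivalent: $A_K$ is Koszul; $A_K$ is quadratic; all minimal nonfaces of $K$ have size at most 3.*

**Theorem C.** *Let $S=\{0\}\sqcup\mathbb P^2(\mathbb F_2)$, and let the minimal nonfaces of $K$ be the seven pairs $\{0,p\}$ and the seven lines. Then $A^*(X_K)\otimes\mathbb Q$ is quadratic but not Koszul.*

A quadratic non-Koszul example among matroid Chow rings appears in [CFL].

**Examples.** All graphically stable spaces have Koszul Chow rings. So do the Hassett spaces with at least six weights $2/5$ and any number of weights $\varepsilon$.

For $n=2r+1$ and all weights $1/r$, $r\ge2$, the space is the equilateral polygon space $(\mathbb P^1)^n/\!/SL_2$. There are no stable splits, and Theorem B gives
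$$P_{A_K}=\frac{1+st}{(1-st)^{n-1}-s^2t^r\sum_{j=0}^r\binom n{r-j}(-st)^j}.$$

Hassett spaces are simply connected and formal. So for $\Bbbk=\mathbb Q$, the series $P_{A_K}(z^{-1},z^2)$ is the Poincaré series of the loop space of $X_K$. Theorem B therefore determines the ranks of all homotopy groups of all genus zero Hassett spaces.

**Method.** We realize $A_K$ as a retract of a larger ring that has a generator for every split. These larger rings satisfy deletion–contraction exact sequences, which play the role of Manin's repainting. We then impose the nonfaces one at a time, using Levin's large homomorphisms. Dotsenko's theorem is the base case.

## 2. A family of rings

For any nonempty finite set $S$, take commuting variables of degree one: $D_\sigma$ for each split $\sigma$, and $\delta_{ij}=\delta_{ji}$ for $i,j\in S$, allowing $i=j$. Write $D_F=D_{F|S\setminus F}$. Put
$$W(ij|kl)=\delta_{ij}+\delta_{kl}+\sum_{ij|kl}D_\sigma,$$
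where the sum is over splits with $i,j$ in one part and $k,l$ in the other. Let $Q(S)$ be defined by the following relations, in which indices may repeat:

* **(L)** $W(ij|kl)=W(ik|jl)$;
* **(Q1)** $D_\sigma D_\tau=0$ if $\sigma$ and $\tau$ cross;
* **(Q2)** $D_\sigma\delta_{ij}=0$ if $\sigma$ divides $\{i,j\}$;
* **(Q3)** $\delta_{ij}(\delta_{ik}-\delta_{jk})=0$.

For $i\in N\subseteq S$, put $\delta_N=\prod_{j\in N\setminus i}\delta_{ij}$. By (Q3) this is independent of $i$. Hence $\delta_{N'}$ divides $\delta_N$ whenever $\emptyset\neq N'\subseteq N$.

A *pair* $(M,K)$ consists of complexes $K\subseteq M$ such that $M$ contains all singletons and $S$ is not a union of two faces of $K$. Here $K$ need not contain all singletons. Define
$$Q_M=Q(S)/(\delta_N:N\notin M),\qquad B(M,K)=Q_M/(D_F:\emptyset\ne F\in K).$$
Think of $M$ as the permitted collisions and $K$ as the forbidden tails. These rings are defined over $\mathbb Z$; we take coefficients in $\Bbbk$ unless stated otherwise.

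We record three elementary facts.

**(2.1)** By (L), $\delta_{ik}-\delta_{jk}$ is independent of $k$ modulo the span of the $D_\sigma$ with $\sigma$ dividing $\{i,j\}$.

**(2.2)** For $n\ge3$, (L) is equivalent to its instances with four distinct indices together with one equation
$$\delta_{ii}=\delta_{ik}+\delta_{il}-\delta_{kl}-\sum_{i|kl}D_\sigma$$
for each $i$, where $i,k,l$ are distinct. Indeed, replacing $l$ by $m$ changes the right side by $W(im|kl)-W(il|km)$. Adding the equations for $(i;k,l)$ and $(k;i,l)$ gives $W(ii|kk)=W(ik|ik)$. The remaining instances of (L) are trivial.

**(2.3)** Let $e$ be the indicator function of a subset $F$. Let $\epsilon=1$ if $F$ separates $ij$ from $kl$, and $\epsilon=0$ otherwise. Then $e_ie_j+e_ke_l-\epsilon=\max(0,e_i+e_j+e_k+e_l-2)$, which is symmetric in $i,j,k,l$.

**Lemma 1.** (a) *If $M$ has no edges, then $Q_M$ is the polynomial ring in the $\delta_{ii}$ over $A^*(\overline M_{0,S})\otimes\Bbbk$, or over $\Bbbk$ if $n\le2$.*

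(b) *If $a$ lies in no edge of $M$ and $a|S\setminus a$ is a $K$-stable split, then $D_{\{a\}}$ is a nonzerodivisor in $B(M,K)$.*

*Proof.* (a) Set $\delta_{ij}=0$ for $i\ne j$. Then (Q2) and (Q3) become trivial. For $n\ge3$, what remains is Keel's presentation on the splits with no singleton part, together with the equations (2.2), which eliminate the $D_{\{i\}}$. For $n=2$ the only relation is $\delta_{11}+\delta_{22}+D_{\{1\}}=0$. For $n=1$ there is none.

(b) Set $\delta_{aj}=0$ for $j\ne a$, and replace the generator $\delta_{aa}$ by $\delta_{aa}+D_{\{a\}}$. Then $D_{\{a\}}$ occurs in no relation. ∎

### Contraction

Let $a\in F\subseteq S$. Put $S/F=(S\setminus F)\cup\{a\}$, and let $f:S\to S/F$ send $F$ to $a$ and fix the other elements. Define two homomorphisms.

* The map $c:Q(S)\to Q(S/F)$ sends $\delta_{ij}$ to $\delta_{f(i)f(j)}$. It sends $D_\sigma$ to $0$ if $\sigma$ divides $F$, and to $D_{f(\sigma)}$ otherwise.
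* The map $\iota:Q(S/F)\to Q(S)$ fixes $\delta_{ij}$. It sends $D_\tau$ to the sum of the $D_\sigma$ with $\sigma$ restricting to $\tau$.

Both maps take each $W$ to a $W$ and respect (Q1)–(Q3). Also $c\iota=\mathrm{id}$. So $I_F=\ker c$ is generated by the elements $x-\iota c(x)$, with $x$ a generator. Equivalently,
$$I_F=(D_\sigma:\sigma\text{ divides }F)+(\delta_{ik}-\delta_{jk}:i,j\in F,\ k\in S).$$
By (Q2) and (Q3), $\delta_FI_F=0$.

We have $c(\delta_N)=\delta_N$ if $N\cap F=\emptyset$, and $c(\delta_N)=\delta_{aa}^{|N\cap F|-1}\delta_{f(N)}$ otherwise. For $F\in M$, put $M/F=\{C:f^{-1}(C)\in M\}$. Then $c$ induces a surjection $Q_M\to Q_{M/F}$.

**Lemma 2.** *Every $\delta_{ii}$ is a nonzerodivisor in $Q_M$. For $F\in M$ with $|F|\ge2$,*
$$\operatorname{ann}(\delta_F)=\ker(Q_M\to Q_{M/F}),\qquad(\delta_F)\cap\operatorname{ann}(\delta_F)=0.$$

*Proof.* We induct on $n$. The kernel is generated by $I_F$ and the $\delta_C$ with $C\notin M/F$. It kills $\delta_F$, because $\delta_F\delta_C$ is a multiple of $\delta_{f^{-1}(C)}$. By induction, $c(\delta_F)=\delta_{aa}^{|F|-1}$ is a nonzerodivisor in $Q_{M/F}$. This gives both displayed assertions.

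In particular, for each edge $ab$ of $M$ there is an exact sequence
$$0\to Q_{M/ab}(-1)\xrightarrow{\ \delta_{ab}\ }Q_M\to Q_{M-ab}\to0,\tag{2.4}$$
where $M-ab$ consists of the faces not containing both $a$ and $b$. The first assertion now follows by induction on the number of edges, starting from Lemma 1(a). ∎

### Retraction and minimal relations

**Lemma 3.** *The projection $Q_M\to B(M,K)$ has a graded ring section $\rho$ with $\rho(\delta_N)=\delta_N$ for every $N\notin K$.*

*Proof.* Let $\rho$ fix the stable $D_\sigma$, kill the unstable ones, and satisfy
$$\rho(\delta_{ij})=\delta_{ij}+\sum_{F\in K,\ i,j\in F}D_F.$$
Each unstable split has exactly one part in $K$, so (2.3) shows that $\rho$ preserves (L). It clearly preserves (Q1). If a stable split divides $\{i,j\}\subseteq F\in K$, then it crosses $F|S\setminus F$. This gives (Q2).

Two faces of $K$ never cover $S$. Hence two faces that meet and are not nested define crossing splits.

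For (Q3), put $z_k=\rho(\delta_{ik}-\delta_{jk})$. Relations (Q2) and (Q3) give $\delta_{ij}z_k=0$. It remains to show $D_Fz_k=0$ for $i,j\in F\in K$. By (2.1) and the crossing noted in the proof of (Q2), we may assume $k\notin F$. Then $D_F$ kills $\delta_{ik}$ and $\delta_{jk}$. Every other term of $z_k$ is $\pm D_{F'}$, where $F'\in K$ contains $k$ and exactly one of $i,j$. The splits of $F$ and $F'$ cross, so $D_Fz_k=0$.

Finally, let $i\in N\notin K$ and expand $\prod_{j\in N\setminus i}\rho(\delta_{ij})$. Consider a nonzero term involving some $D_F$. The faces occurring in it all contain $i$, so they form a chain. The largest one, $F$, misses some $j\in N$. The factor chosen for this $j$ must be $\delta_{ij}$, and $D_F\delta_{ij}=0$, a contradiction. So $\rho(\delta_N)=\delta_N$. This applies in particular to all $N\notin M$, so $\rho$ is well defined. It is visibly a section. ∎

For $N\notin K$ with indicator function $e$, define $\phi_N:Q(S)\to\Bbbk[h]$ as follows.

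* If $S\setminus N\notin K$, send $\delta_{ij}$ to $e_ie_jh$, send $D_N$ to $-h$, and kill the other $D_\sigma$.
* If $S\setminus N\in K$, send $\delta_{ij}$ to $(e_i+e_j-1)h$ and kill all $D_\sigma$.

Relation (L) holds by (2.3) in the first case and trivially in the second. Relations (Q1)–(Q3) are immediate. In both cases the unstable $D_\sigma$ map to zero.

**Lemma 4.** *For $d\ge3$, the relations $\delta_N$, with $N$ a minimal nonface of $M$ of size $d+1$, give a basis of $\operatorname{Tor}_2^{B(M,K)}(\Bbbk,\Bbbk)_d$.*

*Proof.* For $d\geq3$ this group is the space of minimal relations of degree $d$, so these elements span it. Let $N'\ne N$ be another minimal nonface of $M$. It is contained neither in $N$ nor in a face of $K$, so $\phi_N(\delta_{N'})=0$. But $\phi_N(\delta_N)=h^d$. Thus $\delta_N$ is not in the ideal generated by all the other relations. ∎

## 3. Hilbert series and the proof of Theorem A

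Let $\#(M,K)$ be the sum of $w(\pi,\mathcal T)$ over the $K$-types whose blocks all lie in $M$.

**Proposition 5.** *The Hilbert series of $B(M,K)$ is $H(M,K)=q^{3-n}\#(M,K)$, where $q=1/t$.*

*Proof.* First let $K=\{\emptyset\}$, and suppose $M$ has no edges. For $n\le2$, both sides equal $(1-t)^{-n}$. For $n\ge3$, the types without singleton splits index the strata of $\overline M_{0,S}$, and $w$ counts their $\mathbb F_q$-points. They therefore contribute the Hilbert series of $A^*(\overline M_{0,S})$. Allowing singleton splits multiplies this by $(1+\mu_2)^n=(1-t)^{-n}$, in agreement with Lemma 1(a).

For general $M$, use (2.4) and induction. The types with $a,b$ in one block are the types for $M/ab$, and the others are the types for $M-ab$.

Now induct on the number of faces of $K$. Choose a maximal face $F\ne\emptyset$ and an element $a\in F$. Put $R=B(M,K\setminus\{F\})$, so that $B(M,K)=R/(D_F)$. On $S/F$, define
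$$M'=M|_{S\setminus F}\cup\{\{a\}\},\qquad K'=K|_{S\setminus F}.$$
Then $c$ identifies $B(M',K')$ with $R/J$, where $J=I_F+(\delta_{aj}:j\notin F)$.

We claim that $D_FJ=0$. A split dividing $F$ either crosses $F|S\setminus F$ or has a part properly contained in $F$; in the latter case its class in $R$ is zero. By (2.1), it remains to consider $\delta_{ij}$ with $i\in F$ and $j\notin F$, and (Q2) applies.

The image $D_{\{a\}}$ of $D_F$ in $R/J$ is a nonzerodivisor by Lemma 1(b). Hence $J=\operatorname{ann}(D_F)$, and
$$H(M,K\setminus\{F\})-H(M,K)=t\,H(M',K').$$

The counts satisfy the same recursion. Let $Y$ be the contribution to $\#(M',K')$ of the types not containing the split $a|S\setminus F$. Then $\#(M',K')=(1+\mu_2)Y=qY/(q-1)$. A type for $(M,K\setminus\{F\})$ containing $F|S\setminus F$ consists of a type counted by $Y$ and an arbitrary partition $\lambda$ of $F$. Since $\sum_\lambda\mu_{|\lambda|+1}=q^{|F|-1}/(q-1)$, we get
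$$\#(M,K\setminus\{F\})-\#(M,K)=q^{|F|-2}\#(M',K').$$
Multiplying by $q^{3-n}$ completes the induction. ∎

*Proof of Theorem A.* The boundary divisors of $X_K$ are the nodal divisors $D_\sigma$, for $\sigma$ stable, and the collision divisors $\delta_{ij}$, for edges $ij$ of $K$. Newman [N, Theorem 1.2] proves that they generate $A^*(X_K)$, with the following relations:

* (L) holds for distinct indices, with absent divisors read as zero;
* a product of divisors with empty intersection vanishes;
* $DD'=DD''$ whenever $D\cap D'=D\cap D''$.

He also proves that the cycle class map is an isomorphism.

Defining $\delta_{ii}$ by (2.2), we obtain a surjection $B(K,K)\to A^*(X_K)$ over $\mathbb Z$. Here the instances of (Q3) with $k\in\{i,j\}$ follow from the others by (2.1) and (Q2).

The strata of $X_K$ are the products $\prod_vM_{0,\operatorname{val}(v)}$, indexed by the $K$-types with blocks in $K$ [N, §3]. So the rank of $A^*(X_K)$ is the Euler characteristic $\#(K,K)|_{q=1}$. Proposition 5 holds over every field, so $B(K,K)$ is free abelian of this same rank. Therefore
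$$A^*(X_K)\cong B(K,K).$$
Lemma 4 finishes the proof. ∎

## 4. Homological tools

In this section, algebras are commutative, connected graded and finitely generated over $\Bbbk$, and $\mathfrak m_R$ is the augmentation ideal. Following Levin [L], call $R\to R'$ *large* if $E(R')\to E(R)$ is injective. We use the following standard facts.

**(H1)** Composites of large maps are large. If $\beta\circ\alpha$ is large, then so is $\beta$. In particular, a map with a section is large.

**(H2)** By [L, Theorem 1.1], $R\to R/I$ is large if and only if $\operatorname{Tor}^R(R/I,\Bbbk)\to\operatorname{Tor}^R(\Bbbk,\Bbbk)$ is injective. Equivalently, $\operatorname{Tor}^R(I,\Bbbk)\to\operatorname{Tor}^R(\mathfrak m_R,\Bbbk)$ is injective. Hence the quotient by a nonzerodivisor of degree one is large. Also, if $I\cap J=0$ and $R\to R/(I+J)$ is large, then $R\to R/J$ is large, because $J$ is a direct summand of $I+J$.

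**(H3)** If $R\to R'$ is large and $V$ is a finitely generated graded $R'$-module, then
$$E(R)\otimes_{E(R')}\operatorname{Ext}_{R'}(V,\Bbbk)\cong\operatorname{Ext}_R(V,\Bbbk).$$
Indeed, $E(R)$ is free over its Hopf subalgebra $E(R')$ [MM]. So the natural map is a morphism of cohomological functors, and it is bijective for $V=\Bbbk$. The claim follows for modules of finite length, and then in each internal degree by truncation.

**(H4)** If $x\ne0$ has degree $d>0$, and both $R\to R/(x)$ and $R\to R/\operatorname{ann}x$ are large, then
$$1/P_{R/(x)}=1/P_R+st^d/P_{R/\operatorname{ann}x}.$$
To see this, note that the Poincaré series over $R$ of the two modules satisfy $P^R_{R/(x)}=1+st^dP^R_{R/\operatorname{ann}x}$. By (H3), $P^R_{R'}=P_R/P_{R'}$ for each large quotient $R'$.

The next lemma handles relations of higher degree.

**Lemma 6.** *Let $0\ne\delta\in R$ have degree $m\ge2$. Put $R'=R/(\delta)$ and $\bar R=R/\operatorname{ann}\delta$. Suppose that*

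1. *$R\to\bar R$ is large;*
2. *$E(R)$ is generated by $E^1$ and $E^2$;*
3. *$E^p(R')\to E^p(R)$ is surjective for $p=1,2$.*

*Then $E(R')$ is generated by $E^1$ and $E^2$, and*
$$1/P_{R'}=1/P_R-s^2t^m/P_{\bar R}.$$

*Proof.* Let $T=R\oplus\bar R\xi$, where $\xi^2=0$ and $\xi$ has internal degree $m$. Call the degree in $\xi$ the *weight*, and record it by a variable $u$. The maps $T\to R$ and $T\to\bar R$ are large, so (H4) gives
$$1/P_T=1/P_R-sut^m/P_{\bar R}.\tag{4.1}$$

Apply $\operatorname{Ext}_T(-,\Bbbk)$ to $0\to\bar R\xi\to\mathfrak m_T\to\mathfrak m_R\to0$. By (H3) we obtain, up to shifts, an exact sequence of left $E(T)$-modules
$$E(T)\otimes_{E(R)}E^{>0}(R)\to E^{>0}(T)\to E(T)\otimes_{E(\bar R)}\Bbbk.$$
The last module is cyclic, generated by the image of the class $\xi^*\in E^1(T)$ dual to $\xi$. Hence $E(T)$ is generated as an algebra by $E(R)$ and $\xi^*$.

Now give $\xi$ homological degree one and put $d\xi=\delta$. Then $(T,d)\to R'$ is a quasi-isomorphism of dg algebras. Filter the dual of the reduced bar construction of $(T,d)$ by weight. The filtration is multiplicative and is finite in each internal degree. It gives a spectral sequence of algebras converging to $E(R')$.

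Its first page is $E(T)$, with the weight $j$ part of $E^p(T)$ in total degree $p+j$. Making $\xi$ odd changes products only by signs depending on the degrees, so this page is still generated by $E(R)$ and $\xi^*$.

The edge map to weight zero is the natural map $E(R')\to E(R)$. It is surjective by hypotheses 2 and 3, so $E(R)$ consists of permanent cycles. The functional $\xi^*$ vanishes on products and on the image of $d$, so it is also a permanent cycle. The spectral sequence therefore degenerates.

Thus the associated graded algebra of $E(R')$ is generated in total degrees 1 and 2, and so is $E(R')$. Setting $u=s$ in (4.1) gives the formula. ∎

## 5. Proof of Theorem B

### Imposing edges

**Proposition 7.** *If $L$ is shifted and $G$ is any graph, then $Q_L\to Q_{L\cap\operatorname{Ind}G}$ is large.*

*Proof.* We induct on $n$. By (H1), it suffices to show that $Q_M\to Q_M/(\delta_{ab})$ is large whenever $M=L\cap\operatorname{Ind}G$ and $ab$ is an edge of $M$. Assume $a<b$, and contract $\{a,b\}$ to $a$. Put
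$$L'=L|_{S\setminus b},\qquad M'=L'\cap\operatorname{Ind}f(G).$$

Let $N$ be a nonface of $M$. If $N$ contains both $a$ and $b$, then $c(\delta_N)$ is a multiple of $\delta_{aa}$. Otherwise $c(\delta_N)=\delta_{f(N)}$, and $f(N)\notin M'$, because replacing $b$ by $a$ in a nonface of $L$ gives a nonface of $L$. Every minimal nonface of $M'$ arises in this second way. Writing $I$ for the image of $I_{\{a,b\}}$ in $Q_M$, we conclude that
$$Q_M/(I+(\delta_{ab}))\cong Q_{M'}/(\delta_{aa}).$$

The composite $Q_{L'}\xrightarrow{\iota}Q_M\to Q_{M'}/(\delta_{aa})$ is the natural quotient map. It is large by induction, Lemma 2 and (H2). So $Q_M\to Q_M/(I+(\delta_{ab}))$ is large by (H1). Lemma 2 gives $I\cap(\delta_{ab})=0$, and (H2) finishes the proof. ∎

**Corollary 8.** *If $M=\operatorname{Ind}G$, then $B(M,K)$ is Koszul for every pair $(M,K)$.*

*Proof.* By Lemma 3, $E(B(M,K))$ embeds in $E(Q_M)$, so it suffices to treat $Q_M$. If $M$ has no edges, use Lemma 1(a) and Dotsenko's theorem [D] that $A^*(\overline M_{0,S})\otimes\Bbbk$ is Koszul.

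Otherwise choose an edge $ab$ of $M$. The map $Q_M\to Q_{M-ab}$ is large by Proposition 7 and (H1). So is $Q_M\to Q_{M/ab}$, since its composite with $\iota$ is the large map $Q(S\setminus b)\to Q_{\operatorname{Ind}f(G)}$. By Lemma 2 and (H4),
$$1/P_{Q_M}=1/P_{Q_{M-ab}}-st/P_{Q_{M/ab}}.$$
By induction on $n$ and on the number of edges of $M$, this is a series in $st$. ∎

### Removing one minimal nonface

We use the initial-segment decomposition familiar from squarefree stable ideals [AHH]. Let $L$ be shifted. For $C\notin L$, let $g(C)$ be the shortest initial segment of $C$ that is a nonface.

If $C$ contains a nonface of size $r$, then its first $r$ elements form a nonface. So $|g(C)|=\nu(C)$, and $g(C)$ is a minimal nonface.

Order the minimal nonfaces lexicographically as increasing words. None is a proper prefix of another. Hence $g(C)$ is the first minimal nonface contained in $C$, and replacing an element of $C$ by a smaller one cannot increase $g(C)$.

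Let $N$ be the last minimal nonface of $L$. Let $L^-$ be the complex whose minimal nonfaces are all the others. The preceding remarks show that $L^-$ is shifted and that
$$L^-=L\cup\{C:N\text{ is an initial segment of }C\}.\tag{5.1}$$

### The induction

For a pair $(M,K)$, define
$$Z(M,K)=q^{3-n}\sum_{K\text{-types}}w(\pi,\mathcal T)\prod_{C\in\pi}\omega_M(C),\qquad q=-1/(st).$$

**Theorem 9.** *If $(M,K)$ is a pair and $M=L\cap\operatorname{Ind}G$ is graph-shifted, then $E(B(M,K))$ is generated by $E^1$ and $E^2$, and $1/P_{B(M,K)}=Z(M,K)$.*

*Proof.* We induct on $n$, and then on the number of minimal nonfaces of $L$. If there are none, $B(M,K)$ is Koszul by Corollary 8. Then $1/P$ is its Hilbert series evaluated at $-st$, and Proposition 5 gives the formula.

Otherwise take $N$ and $L^-$ as above. If $|N|=2$, replace $L$ by $L^-$ and add the edge $N$ to $G$. If $N$ contains an edge of $G$, just replace $L$ by $L^-$. In both cases $M$ is unchanged and induction applies.

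We may thus assume that $m=|N|-1\ge2$ and that $N$ is a face of $M^-=L^-\cap\operatorname{Ind}G$. We apply Lemma 6 with
$$R=B(M^-,K),\qquad\delta=\delta_N,\qquad R'=B(M,K).$$

*The annihilator.* Contract $N$ to $a\in N$. Put $\bar M=M^-/N$ and $\bar K=K|_{S\setminus N}$, regarded as complexes on $S/N$. Since $N\notin K$, the section of Lemma 3 fixes $\delta_N$. So the annihilator of $\delta_N$ in $R$ is the image of its annihilator in $Q_{M^-}$. No face of $K$ contains $N$. Hence, for nonempty $F\in K$, the element $c(D_F)$ is $D_F$ if $F\cap N=\emptyset$, and is zero otherwise. Lemma 2 now gives
$$\bar R=B(\bar M,\bar K).$$
In particular, $\delta\ne0$.

*The complex $\bar M$.* On $S/N$, let $L'=\{C:C\setminus a\in L^-\}$. This complex is shifted when $a$ is placed last. Let $G'$ consist of $f(G)$ and the edges $aj$ with $j\notin N$ and $j<\max N$. By (5.1), $\bar M=L'\cap\operatorname{Ind}G'$, and every $G'$-independent set containing $a$ is a face of $\bar M$. Thus the inductive hypothesis applies to $\bar R$ as well as to $R$.

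*Hypothesis 1.* The minimal nonfaces of $L'$ are nonfaces of $M^-$, so $\iota$ induces a map $Q_{L'}\to Q_{M^-}$. The composite $Q_{L'}\to Q_{M^-}\to R\to\bar R$ equals the composite of quotient maps $Q_{L'}\to Q_{\bar M}\to\bar R$. The latter is large by Proposition 7 and Lemma 3. So $R\to\bar R$ is large.

*Hypotheses 2 and 3.* Hypothesis 2 holds by induction. Since $R_1=R'_1$, the map on $\operatorname{Tor}_1$ is bijective. The map on $\operatorname{Tor}_2$ is injective in internal degree 2, where this group is the kernel of $R_1\otimes R_1\to R_2$. It is injective in higher degrees by Lemma 4, because the minimal nonfaces of $M^-$ of size at least 4 remain minimal nonfaces of $M$. Dualizing gives hypothesis 3.

Lemma 6 now proves the assertion about generators and gives
$$1/P_{R'}=Z(M^-,K)-s^2t^mZ(\bar M,\bar K).\tag{5.2}$$

It remains to identify the right side with $Z(M,K)$. The functions $\omega_M$ and $\omega_{M^-}$ both vanish on sets containing an edge of $G$. On $G$-independent sets, (5.1) and the equality $\nu(C)=|g(C)|$ show that they differ only when $C$ has initial segment $N$. For such $C$,
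$$\omega_M(C)-\omega_{M^-}(C)=-(-s)^{2-m}.$$

A partition has at most one such block. Contraction identifies the $K$-types having such a block with the $\bar K$-types whose block containing $a$ is $G'$-independent. That block has $\omega_{\bar M}=1$, and the remaining $\bar K$-types contribute zero to $Z(\bar M,\bar K)$. The correspondence preserves $w$ and the values of $\omega$ on the other blocks. As $|S/N|=n-m$,
$$Z(M,K)-Z(M^-,K)=-(-s)^{2-m}q^{-m}Z(\bar M,\bar K)=-s^2t^mZ(\bar M,\bar K).$$
Comparison with (5.2) completes the induction. ∎

Taking $M=K$ proves parts 1 and 2 of Theorem B. If all minimal nonfaces have size at most 3, then $\omega_K$ takes only the values 0 and 1. So $P_{A_K}$ is a series in $st$, and $A_K$ is Koszul. Koszul algebras are quadratic, and Theorem A supplies the remaining implication of part 3. ∎

## 6. Proof of Theorem C

Let $A=A_K$ over $\mathbb Q$. It is quadratic by Theorem A, and its top degree is 5. Suppose it is Koszul. Then $E=E(A)$ is the quadratic dual of $A$ and has global dimension 5. Its defining relations are the symmetric tensors in $A_1^*\otimes A_1^*$ that vanish on the quadratic relations of $A$. Those quadratic relations are (Q1)–(Q3) and the seven elements $\delta_T$, with $T$ a line.

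For a nonface $J\subsetneq\mathbb P^2(\mathbb F_2)$, the complement $S\setminus J$ is also a nonface. The degree one part of $\phi_J$ defines $y_J\in A_1^*$. Explicitly, $y_J(\delta_{ij})=1$ for $i,j\in J$, $y_J(D_J)=-1$, and $y_J$ kills the other generators.

The tensor $y_J\otimes y_J$ vanishes on (Q1)–(Q3). Its value on $\delta_T$ is 1 if $T\subseteq J$, and 0 otherwise. Consequently the seven elements $y_T^2\in E$ are linearly independent, and
$$y_J^2=\sum_{\text{lines }T\subseteq J}y_T^2.\tag{6.1}$$

We claim that these seven elements commute. Take distinct lines $T,T'$. Write $T'\setminus T=\{p,p'\}$ and $U=T\cup T'$, and put
$$v=y_U-y_{T\cup p}-y_{T\cup p'}+y_T.$$
We have $v(\delta_{ij})=0$ if $i\in T$, and $y_T(\delta_{ij})=0$ if $i\notin T$. The tensor $\beta=y_T\otimes v+v\otimes y_T$ vanishes on all the quadratic relations:

* It kills every product $\delta_{ij}\delta_{ik}$, hence (Q3) and the seven line relations.
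* It kills (Q1), because the splits on which $v$ is nonzero do not cross $T|S\setminus T$.
* It kills (Q2). If $T|S\setminus T$ divides $\{i,j\}$, then $v(\delta_{ij})=0$. If $J\supseteq T$ and $J|S\setminus J$ divides $\{i,j\}$, then $y_T(\delta_{ij})=0$.

So $y_T$ anticommutes with $v$, and $y_T^2$ commutes with $v$. By (6.1), $y_T^2=y_{T\cup p}^2=y_{T\cup p'}^2$, so $y_T^2$ also commutes with $y_T$, $y_{T\cup p}$ and $y_{T\cup p'}$. It therefore commutes with $y_U$. The set $U$ contains exactly two lines, so $y_{T'}^2=y_U^2-y_T^2$. This proves the claim.

Finally, $E$ is the enveloping algebra of a graded Lie superalgebra. The elements $y_T^2=\frac12[y_T,y_T]$ span an even abelian subalgebra of dimension 7. By the Poincaré–Birkhoff–Witt theorem, $E$ is free over a polynomial subring in seven variables. Its global dimension is therefore at least 7, a contradiction. ∎

## References

[AHH] A. Aramova, J. Herzog, T. Hibi, *Squarefree lexsegment ideals*, Math. Z. 228 (1998).

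[BB] V. Blankers, S. Bozlee, *On compactifications of $\mathcal M_{g,n}$ with colliding markings*, arXiv:2208.09745.

[Ce] Ö. Ceyhan, *Chow groups of the moduli spaces of weighted pointed stable curves of genus zero*, Adv. Math. 221 (2009).

[CFL] B. Coron, L. Ferroni, S. Li, *Matroid analogues of Gal's conjecture*, arXiv:2604.04550.

[Co] B. Coron, *Supersolvability of built lattices and Koszulness of generalized Chow rings*, arXiv:2302.13072.

[CS] T. Cassidy, B. Shelton, *Generalizing the notion of Koszul algebra*, Math. Z. 260 (2008).

[D] V. Dotsenko, *Homotopy invariants for $\overline{\mathcal M}_{0,n}$ via Koszul duality*, Invent. Math. 228 (2022); arXiv:1902.06318.

[F] A. Fry, *Tropical moduli spaces of rational graphically stable curves*, Electron. J. Combin. 30 (2023).

[H] B. Hassett, *Moduli spaces of weighted pointed stable curves*, Adv. Math. 173 (2003).

[Ke] S. Keel, *Intersection theory of moduli space of stable $n$-pointed curves of genus zero*, Trans. AMS 330 (1992).

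[KKL] S. Kannan, D. Karp, S. Li, *Chow rings of heavy/light Hassett spaces via tropical geometry*, J. Combin. Theory Ser. A 178 (2021).

[L] G. Levin, *Large homomorphisms of local rings*, Math. Scand. 46 (1980).

[Ma] Yu. I. Manin, *Moduli stacks $\overline L_{g,S}$*, arXiv:math/0206123.

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[MSAX] H.-B. Moon, C. Summers, J. von Albade, R. Xie, *Birational contractions of $\overline M_{0,n}$ and combinatorics of extremal assignments*, J. Algebraic Combin. 47 (2018).

[N] W. C. Newman, *Chow rings of moduli spaces of genus 0 curves with collisions*, arXiv:2601.16415.
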